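\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\square$\medskip}
\def\C{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\gl{\mathbf{gl}}
\def\n{\mathbf{n}}
\def\P{\operatorname{P}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\m{\mathfrak{m}}
\def\HH{\mathbb{H}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\wa{\mathbf{a}}
\def\wb{\mathbf{b}}
\def\wi{\mathbf{i}}
\def\wj{\mathbf{j}}
\def\Ext{\operatorname{Ext}}
\def\tr{\operatorname{tr}}

\begin{document}
\begin{center}
{\Large\bf Contravariant form at arbitrary weights\\[2mm] and Schubert calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

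\begin{abstract}
We study singular vectors in the tensor product of an arbitrary irreducible highest weight $\gl_n$-module with a symmetric or exterior power of $\C^n$. For all weights, their existence and their norms are determined by an intersection form. For a non-singular highest weight the answer is explicit: the Khoroshkin--Ogievetsky product must be regularized and multiplied by a Schubert intersection number. This extends both Pieri rules to singular vectors of every weight. All Littlewood--Richardson coefficients occur in the norms.
\end{abstract}

\section{Introduction}
The contravariant form often decides whether a tensor product contains a singular vector of a given weight. Let $L_\mu$ be the irreducible $\gl_n$-module of highest weight $\mu$, and let $V$ be a symmetric or exterior power of $\C^n$. For a weight $\nu$ of $V$, the module $L_\mu\otimes V$ has at most one normalized singular vector $u_\nu$ of weight $\lambda=\mu+\nu$. Khoroshkin and Ogievetsky \cite{KO} computed its norm through an explicit product $\gamma_\nu(\mu)$. They proved that, when $\mu$ and $\lambda$ are both non-singular, $u_\nu$ exists exactly if $\gamma_\nu(\mu)\ne0$, and they deduced the Pieri rules. For other $\lambda$ the extremal projector has poles, and $\gamma_\nu$ can be a fraction $0/0$ whose limit depends on the direction of approach.

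Here we treat all $\mu$ and $\lambda$. Let $d$ be the number of vanishing factors in the denominator of $\gamma_\nu(\mu)$ minus their number in the numerator, and let $\gamma^*$ be the product with these factors deleted. We give a necessary and sufficient topological condition for the existence of $u_\nu$. It forces $d\ge0$. The vector $u_\nu$ is isotropic if $d>0$, while for $d=0$
$$(u_\nu,u_\nu)=\frac{\nu!}{\kappa\,\gamma^*}\ ,$$
where $\kappa$ is a positive rational number.

We also define a variety $Q$ of flags compatible with a generic matrix. If $Q$ is non-empty, then $u_\nu$ exists. The converse holds, with $\kappa=|Q|$, under a pattern condition which is satisfied as soon as \emph{one} of $\mu,\lambda$ is non-singular. For non-singular $\mu$ and symmetric powers this gives an interlacing rule. For exterior powers it gives a rule containing Horn's problem, and $\kappa$ can be any positive Littlewood--Richardson coefficient.

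One would like the criterion $Q\ne\emptyset$ to hold without any hypothesis. We disprove this by an example for $\gl_{16}$. Outside the pattern condition our exact criterion remains topological, and we have no combinatorial form of it.

The proof passes to the degenerate affine Hecke algebra by the Arakawa--Suzuki functor \cite{AS,Su}, in a deformed version as in \cite{F}, and then to the geometry of its standard modules \cite{BK,R,VV,Ka}. The main new step identifies $u_\nu$ with the class of an affine subspace in a resolution and shows that the resolution may be replaced by any birational model. Local intersection forms were developed in \cite{CM,JMW}, and Williamson \cite{W} found Schubert structure constants in those of Soergel bimodules.

Among earlier results, Kleshchev's normal nodes \cite{Kl} answer the parallel existence question of modular branching for one box, and Shchigolev \cite{Sh} answers it for fewer than $p$ boxes in one row, $p$ being the characteristic. Singular vectors in tensor products with Verma modules were regularized in \cite{STV}. Mudrov \cite{M} related the form on singular vectors to the extremal projector and to complete reducibility. Schubert positions of subrepresentations of a generic quiver representation are studied in \cite{BVW}.

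Section 2 expresses the problem through two lattices and realizes them in equivariant cohomology. Section 3 studies the class of the singular vector. The main result is stated in Section 4.1, and the two Pieri rules follow in Sections 4.2 and 4.3. The Appendix contains the counterexample.

\section{Singular vectors and Hecke algebras}
\subsection{Generic norms}
Let $V=S^m\C^n$ (the \emph{even case}) or $V=\Lambda^m\C^n$ (the \emph{odd case}). Its monomials $v_\nu$ satisfy $(v_\nu,v_\nu)=\nu!=\prod\nu_i!$. The Verma module $M_\mu$ and its irreducible quotient $L_\mu$ carry contravariant forms with $(1_\mu,1_\mu)=1$. Fix $\mu\in\C^n$ and a weight $\nu$ of $V$, and put
$$\lambda=\mu+\nu,\qquad a_i=\mu_i-i+1,\qquad b_i=a_i+\nu_i\ .$$
We write $c\le c'$ if $c'-c\in\ZZ_{\ge0}$. The weight $\mu$ is \emph{non-singular} if there are no $i<j$ with $a_i<a_j$. For $\lambda$ one replaces $a$ by $b$.

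The $\n_-$-coinvariants of weight $\lambda$ of $M_\mu\otimes V$ form a line spanned by $1_\mu\otimes v_\nu$. The singular vectors of $L_\mu\otimes V$ are dual to its coinvariants. Hence $L_\mu\otimes V$ has at most one singular vector $u_\nu$ of weight $\lambda$ with $(u_\nu,1_\mu\otimes v_\nu)=\nu!$, and every nonzero singular vector of this weight is a multiple of such a vector.

Define
\begin{gather}
\gamma_\nu(\mu)=\prod_{i<j}\ \prod_{c=a_i}^{b_i}\frac{c-b_j}{c-a_j}\ ,\label{gamma}\\
J_A=\{(i,j):\ i<j,\ a_j\le b_i<b_j\},\qquad J_R=\{(i,j):\ i<j,\ a_j<a_i\le b_j\}.\notag
\end{gather}
\emph{In the odd case only pairs with $\nu_i=0$ are admitted in these three definitions.} Put $r=|J_R|$ and $d=|J_A|-r$. Let $\gamma^*$ be obtained from \eqref{gamma} by deleting all vanishing factors of the numerator and of the denominator.

Let $\P$ be the extremal projector. By \cite[Sections 3.5 and 4.1]{KO}, for generic $\mu$ the vector $\P(1_\mu\otimes v_\nu)$ has squared norm $\nu!\,\gamma_\nu(\mu)$. Equivalently, $(u_\nu,u_\nu)=\nu!/\gamma_\nu(\mu)$.

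Let $\O=\C[[\xi_1,\dots,\xi_n]]$, with maximal ideal $\m$ and fraction field $\K$. Let $\tilde M_\mu$ be the Verma module over $\O$ of highest weight $\mu+\xi$, and let $\tilde u\in\K\tilde M_\mu\otimes V$ be the normalized singular vector of weight $\lambda+\xi$. The order of $\gamma_\nu(\mu+\xi)$ along $\xi_i=\xi_j$ is the indicator of $J_R$ at $(i,j)$ minus that of $J_A$. Therefore
\begin{equation}\label{generic}
(\tilde u,\tilde u)\in\frac{\nu!}{\gamma^*}\cdot\frac{\prod_{J_A}(\xi_i-\xi_j)}{\prod_{J_R}(\xi_i-\xi_j)}\cdot(1+\m)\ .
\end{equation}

Partition the indices by the classes of the $a_i$ modulo $\ZZ$. All matrices used in the geometric constructions below are block diagonal for this partition, and all varieties are products over the blocks. We describe them for one block.

\subsection{Arakawa--Suzuki functor}
Choose $\omega_i\in a_i+\ZZ$ with $\operatorname{Re}\omega_1>\dots>\operatorname{Re}\omega_n>1+\max_j\operatorname{Re}b_j$, and put $N=\sum(\omega_i-b_i)$. For $Y$ in the deformed category O, let $F_k(Y)$ be the space of singular vectors of $Y\otimes(\C^n)^{\otimes k}$ of weight $(\omega_i+i-1+\xi_i)_i$. We use the same notation for $\xi=0$.

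This weight is non-singular, so $\P$ is defined on it over $\O$ and identifies $F_k(Y)$ with the coinvariants. Thus $F_k$ is exact and commutes with reduction modulo $\m$. A contravariant form on $Y$ induces a form on $F_k(Y)$, whose radical is the image under $F_k$ of the radical in $Y$.

The degenerate affine Hecke algebra $\HH_k$ acts on $F_k(Y)$ by self-adjoint generators: the transpositions $s_l$ and the elements $x_l=\sum_{0\le q<l}\Omega_{ql}$. Here $\Omega=\sum E_{ij}\otimes E_{ji}$, and $Y$ is the factor numbered $0$.

Let $\wa$ be the concatenation, for $i=1,\dots,n$, of the \emph{segments} $(a_i,a_i+1,\dots,\omega_i-1)$. Let $\tilde\wa$ be obtained by adding $\xi_i$ to all letters of the $i$-th segment. Put $\Delta_a=F_{m+N}(\tilde M_\mu)$ and
$$g_a=\P\bigl(1_\mu\otimes e_1^{\otimes(\omega_1-a_1)}\otimes\dots\otimes e_n^{\otimes(\omega_n-a_n)}\bigr)\in\Delta_a\ .$$
Define $\wb$, $\tilde\wb$ and $g_b\in\Delta_b=F_N(\tilde M_\lambda)$ in the same way. The next lemma is essentially contained in \cite{AS,Su}.

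\begin{lemma}\label{induced}
The module $\Delta_a$ is induced from the line $\O g_a$, on which the $x_l$ act by $\tilde\wa$ and the transpositions inside the segments act trivially. The norm $(g_a,g_a)$ is a unit of $\O$. The same holds for $b$.
\end{lemma}
\begin{proof}
As a space of coinvariants, $\Delta_a$ is the permutation module generated by $g_a$. Work over $\K$ and cut the tensor defining $g_a$ as $y\otimes y'$, where $y$ ends with $e_j$. The vector $y$ is killed by the $E_{pq}$ with $p<q$ and $q>j$. So $\P y-y$ lies in the image of $\n_-\cap\gl_j$, and this algebra kills $y'$. Hence $\P(y\otimes y')=\P(\P y\otimes y')$, that is, $g_a$ is an iterated singular vector.

Up to a constant, $2x_l$ is the difference of the Casimir operators of two consecutive initial products. This gives the eigenvalues. Applying \eqref{gamma} to one segment at a time gives
$$(g_a,g_a)=\prod_{i<j}\frac{\omega_i-\omega_j+\xi_i-\xi_j}{\omega_i-a_j+\xi_i-\xi_j}\ ,$$
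which is a unit.
\end{proof}

The joint eigenvalues of the $x_l$ on $\K\Delta_a$ are thus the shuffles of the segments of $\tilde\wa$, each occurring once. For a word $\wi$, let $1_\wi$ be the idempotent which selects the eigenvalues congruent to $\wi$ modulo $\m$. Reading from the right shows that $\wa$ is a shuffle of its own segments in only one way. So $1_\wa\Delta_a=\O g_a$.

Let $\nabla_a\subset\K\Delta_a$ be the dual lattice of $\Delta_a$. Let $\epsilon\in\C S_m$ be the symmetrizer in the even case and the antisymmetrizer in the odd case. Up to a constant factor in the form, which we ignore, $\epsilon\Delta_a=F_N(\tilde M_\mu\otimes V)$. The lattices
$$H=(\epsilon\otimes1_\wb)\Delta_a\ \subset\ H'=(\epsilon\otimes1_\wb)\nabla_a$$
are dual to each other.

Let ${\bf u}\in\K H$ be the image of $g_b$ under the homomorphism $1_\lambda\mapsto\tilde u$. Over $\K$, the module $\tilde M_\mu\otimes V$ is a sum of pairwise distinct Verma modules. So ${\bf u}$ spans the eigenspace of $(x_{m+1},\dots,x_{m+N})$ with eigenvalue $\tilde\wb$. Moreover $({\bf u},{\bf u})=(\tilde u,\tilde u)(g_b,g_b)$.

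\begin{lemma}\label{lattice}
We have ${\bf u}\in H'\setminus\m H'$. The vector $u_\nu$ exists if and only if ${\bf u}\equiv w \pmod{\m H'}$ for some $w\in H$. In that case $({\bf u},w)\equiv(u_\nu,u_\nu)(g_b,g_b)\pmod\m$.
\end{lemma}
\begin{proof}
The functional $(\tilde u,\cdot)$ factors through the coinvariants and equals $\nu!$ on their generator. It therefore defines a homomorphism $\Psi$ over $\O$ from $\tilde M_\mu\otimes V$ to the dual Verma module of weight $\lambda+\xi$. The number $({\bf u},h)$ is the value of $F_N(\Psi)h$ on $g_b$. Hence ${\bf u}\in H'$.

Now reduce modulo $\m$, and let $Y$ be a submodule of $M_\mu\otimes V$. If $\Psi(Y)\ne0$, then $\Psi(Y)$ contains the socle $L_\lambda$. By exactness the image of $F_N(Y)$ contains $(g_b,\cdot)$, which is nonzero on $g_b$. So $({\bf u},\cdot)$ vanishes on $F_N(Y)$ if and only if $\Psi(Y)=0$.

Taking $Y=M_\mu\otimes V$ gives ${\bf u}\notin\m H'$. Next let $Y$ be the radical. Then $\Psi(Y)=0$ means that $u_\nu$ exists. Vanishing of $({\bf u},\cdot)$ on the radical $F_N(Y)$ means that this functional equals $(w,\cdot)$ for some $w$. In that case the image of $w$ in $F_N(L_\mu\otimes V)$ is the image of $g_b$ under $1_\lambda\mapsto u_\nu$, which proves the last assertion.
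\end{proof}

\subsection{Quiver realization}
Consider the quiver with arrows $c\to c+1$. Let $D$ be the graded space with basis $e_{i,c}$, $a_i\le c<\omega_i$, where $e_{i,c}$ has degree $c$. Let $\E$ be the space of operators of degree one on $D$, and $G$ the group of graded automorphisms of $D$.

For a word $\wi=(i_1,i_2,\dots)$, let $\tilde\E_\wi$ be the smooth variety of pairs consisting of $t\in\E$ and a $t$-stable graded flag $D=D^0\supset D^1\supset\dots$ such that $D^{l-1}/D^l$ is a line of degree $i_l$. Let $\L_\wi$ be the direct image on $\E$ of its constant sheaf, and put $\L=\bigoplus\L_\wi$. We use two known facts.
\begin{itemize}
\item[(a)] The completion of $\HH_{m+N}$ at the central character of $\wa$ is isomorphic to the completion of $\Ext_G^*(\L,\L)$, both being a completed KLR algebra \cite{BK,R,VV}. The idempotent $1_\wi$ projects onto $\L_\wi$, where $x_l$ acts as $i_l+c_1(D^{l-1}/D^l)$. The embedding $\HH_m\otimes\HH_N\subset\HH_{m+N}$ corresponds to Lusztig's induction of complexes.
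\item[(b)] The cohomology sheaves of $\L_\wi$ vanish in odd degrees \cite{Lu,Ka}. Consequently, restriction to an open $G$-stable subset is surjective on $\Ext_G^*(\L,\L)$ \cite[Section 2]{JMW}.
\end{itemize}

Let $Z$ be the space of $n\times n$ matrices $z$ with $z_{ij}=0$ unless $i<j$ and $a_j<a_i$. Embed $Z$ in $\E$ by
$$t_z\,e_{j,c}=e_{j,c+1}+\sum_{i:\ a_i=c+1}z_{ij}\,e_{i,c+1}\ ,\qquad e_{j,\omega_j}=0\ .$$
The representation $t_0$ is the sum of the $n$ segments. The space $\Ext^1$ from the $j$-th segment to the $i$-th is a line if $i<j$ and $a_j<a_i$, and is zero otherwise. The coordinates $z_{ij}$ represent these lines, so $Z$ is a normal slice to the orbit $O_a$ of $t_0$.

The torus $T=(\C^*)^n$, acting on $e_{i,c}$ with weight $\xi_i$, is the reductive part of the stabilizer of $t_0$. A cocharacter with $\xi_1>\dots>\xi_n$ contracts $Z$ to $0$. Hence $Z$ is transversal to all orbits, and they cut out a Whitney stratification of $Z$.

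Let $\tilde Z$ be the preimage of $Z$ in $\bigsqcup\tilde\E_\wi$. It is smooth. Its $T$-fixed points lie over $0$ and correspond to the shuffles of the segments. We take $T$-equivariant cohomology with coefficients extended to $\O$. By (b), $H_{T,c}(\tilde Z)\subset H_T(\tilde Z)$ are free $\O$-modules, and they are dual lattices for the intersection form $\langle\,,\rangle$. They are the costalk and the stalk of $\L|_Z$ at $0$, so $\HH_{m+N}$ acts on them.

\begin{lemma}\label{standard}
The pair of modules $H_{T,c}(\tilde Z)\subset H_T(\tilde Z)$ is isomorphic to $\Delta_a\subset\nabla_a$.
\end{lemma}
\begin{proof}
A generic point of $\tilde\E_\wa$ gives an iterated extension of the segments, which splits by the description of $\Ext^1$. The fibre over $t_0$ is projective with one $T$-fixed point, so it is a point. Thus $\tilde\E_\wa$ maps onto $\overline{O_a}$, isomorphically over $O_a$, and its part in $\tilde Z$ is a single point.

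Let $g$ be the class of this point. It has eigenvalue $\tilde\wa$, and $\langle g,g\rangle=1$. Apply (b) to the complement of $\overline{O_a}\setminus O_a$: the map $\Ext_G^*(\L_\wa,\L)\to H_{T,c}(\tilde Z)$ given by acting on $g$ is surjective after extension of scalars. So $g$ is a generator.

Suppose that $l$ and $l+1$ lie in one segment. The Hecke relations show that $(1-s_l)g$ has eigenvalue $s_l\tilde\wa$. This is not a shuffle, so $s_lg=g$. We obtain a surjection $\Delta_a\to H_{T,c}(\tilde Z)$ of free modules of equal rank, hence an isomorphism.

Let $\mathcal A$ be the image of $\O\otimes\HH_{m+N}$ in $\operatorname{End}\Delta_a$. For both forms, $\mathcal A$ is stable under taking adjoints; for $\langle\,,\rangle$ this is Verdier duality. For both forms $1_\wa$ is self-adjoint and $g$ has unit norm. Since $\Delta_a=\mathcal Ag$, both dual lattices equal $\{h:\ 1_\wa\mathcal Ah\subset\O g\}$.
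\end{proof}

Let $W$ be the variety of triples consisting of $z\in Z$, a $t_z$-stable graded subspace $D'\subset D$, and a $t_z$-stable flag of type $\wb$ in $D'$. In the odd case we also require $t_zD\subset D'$. By transversality $W$ is smooth, and $\pi:W\to Z$ is projective.

\begin{lemma}\label{summand}
There is an isomorphism of the pair $H\subset H'$ with $H_{T,c}(W)\subset H_T(W)$ which commutes with $x_{m+1},\dots,x_{m+N}$.
\end{lemma}
\begin{proof}
Let $k_c=\dim D_c/D'_c$. Let $\wj$ be the word containing each $c$ exactly $k_c$ times, in increasing order in the even case and in decreasing order in the odd case. The complex $\L_\wj$ is a sum of $\prod k_c!$ shifts of one sheaf. This is the constant sheaf in the even case and the skyscraper at $0$ in the odd case. Let $\epsilon'$ be the idempotent of one summand. By (a), $\epsilon'\otimes1_\wb$ cuts $\pi_*\C_W$ out of $\L|_Z$.

It suffices to show that $\epsilon$ and $\epsilon'$ are conjugate in the completion of $\HH_m$ at the central character of $\wj$. This ring is semiperfect, so it suffices to compare their ranks on simple modules. The modules induced from increasing segments span the Grothendieck group (see \cite{Su}), so we may use these instead.

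On such a module, the symmetrizer has rank $1$, and the increasing word occurs $\prod k_c!$ times. If all segments have length one, the antisymmetrizer has rank $1$ and the decreasing word occurs $\prod k_c!$ times; otherwise both numbers are $0$. So the ranks agree.
\end{proof}

\section{Intersection forms}
\subsection{Incidence variety}
Let $B$ be the group of invertible lower triangular matrices. Define the flags
$$U^a_c=\langle e_i:\ a_i\le c\rangle,\qquad U^b_c=\langle e_i:\ b_i\le c\rangle$$
in $\C^n$. Call flags $U,U'$ of these two types \emph{incident} if $U'_c\subset U_c$ for all $c$ and, in the odd case, also $U_c\subset U'_{c+1}$ for all $c$. Put $U(z)=(1-z)^{-1}U^a$ and
$$W^0=\{(z,U')\in Z\times BU^b:\ U(z)\text{ and }U'\text{ are incident}\}.$$

This is an open subset of $W$. Indeed, identify $D_{c_0}$ with $\C^n$ for some $c_0$ with $\max b_i\le c_0<\omega_n$. Below $c_0$ the operator $t_z$ is injective, and the image of $D_c$ in $\C^n$ is $U(z)_c$. Above $c_0$ it is surjective, and the kernels of its powers form the flag fixed by $B$. So $D'$ is a flag $U'$ incident to $U(z)$, and the strata of $Z$ are cut out by the $B$-orbits of flags. The condition $U'\in BU^b$ says that $t_z|_{D'}$ lies in $O_b$. As in Lemma \ref{standard}, this condition is open, and it determines the flag of type $\wb$ in $D'$ uniquely.

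Let $A\subset W^0$ be the locus $z=0$ and $R\subset W^0$ the locus $U'=U^b$. Both are affine spaces:
$$A=\Bigl\{\phi U^b:\ \phi=1+\sum_{(i,j)\in J_A}\phi_{ji}E_{ji}\Bigr\},\qquad R=\Bigl\{\sum_{(i,j)\in J_R}z_{ij}E_{ij}\Bigr\}\subset Z\ .$$
The subvariety $R$ is proper over $Z$, so it is closed in $W$.

Our cocharacter contracts $Z$ and expands $BU^b$. So $R$ and $A$ are the attracting and repelling sets of the isolated fixed point $p=(0,U^b)$, and $T_pW=T_pR\oplus T_pA$. The rank of $d\pi$ at $p$ is $r$. By semicontinuity and the torus action, it is $r$ everywhere on $A$. Hence $\N=d\pi(TW|_A)$ is a subbundle of rank $r$ in $A\times Z$.

By the trace pairing, identify $Z^*$ with the matrices $X$ such that $X_{ji}=0$ unless $i<j$ and $a_j<a_i$. For generic $X$ put
\begin{equation}\label{Q}
Q=\begin{cases}\{U'\in A:\ XU^a_{c+1}\subset U'_c\ \text{ for all }c\}&\text{in the even case},\\
\{U'\in A:\ XU'_{c+1}\subset U'_c\ \text{ for all }c\}&\text{in the odd case}.\end{cases}
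\end{equation}

\begin{lemma}\label{zero}
The variety $Q$ is the zero set of the section of $\N^*$ given by $X$. In particular, it is empty or of pure dimension $d$.
\end{lemma}
\begin{proof}
Let $U'\in A$, and let $Y$ be the variety of flags incident to $U'$. Incidence is $GL_n$-invariant, so
$$\N_{U'}=T_0Z\cap\bigl(T_{U^a}Y+T_{U^a}(BU^a)\bigr).$$
The space $T_{U^a}(BU^a)$ is complementary to $T_0Z$, and $Z^*$ is its annihilator. Thus $X$ kills $\N_{U'}$ if and only if it kills $T_{U^a}Y$.

In the even case this tangent space is the image of $\{y\in\gl_n:\ yU'_c\subset U^a_c\text{ for all }c\}$. In the odd case it is the image of the Lie algebra of the stabilizer of $U'$. Taking annihilators in a basis adapted to both flags gives \eqref{Q}. The last assertion is Bertini's theorem, since $Z^*$ generates $\N^*$.
\end{proof}

\subsection{Comparison of forms}
A \emph{model} is a smooth variety, projective over $Z$, which contains a Zariski neighbourhood of $R$ in $W^0$ as an open subset, compatibly with the maps to $Z$. In any model $R$ is closed and has a class $[R]$ of cohomological degree $2|J_A|$.

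\begin{proposition}\label{compare}
Let $W_1$ be any model. The vector $u_\nu$ exists if and only if $[R]$ is the image of some $w\in H_c^{2|J_A|}(W_1)$. In that case
\begin{equation}\label{norm}
(u_\nu,u_\nu)=(-1)^{|J_A|}\,\frac{\nu!}{\gamma^*}\int_Rw\ .
\end{equation}
\end{proposition}
\begin{proof}
First let $W_1=W$. The only $T$-fixed point of $R$ is $p$. So the equivariant class $[R]$ is an eigenvector of $(x_{m+1},\dots,x_{m+N})$ with eigenvalue $\tilde\wb$. The closure $\bar A\subset W$ is compact and meets $R$ transversally in the single point $p$. Hence $\langle[R],[\bar A]\rangle=1$ and $[R]\notin\m H_T(W)$.

Identify the two pairs of lattices by Lemma \ref{summand}. Then ${\bf u}=\theta_1[R]$ for a unit $\theta_1\in\O$. The $x_l$ are self-adjoint for both forms. So $({\bf u},\cdot)$ and $\langle[R],\cdot\rangle$ generate the same rank one eigenspace of $\operatorname{Hom}_\O(H,\O)$, and $({\bf u},\cdot)=\theta_2\langle[R],\cdot\rangle$ for a unit $\theta_2$.

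Reduction modulo $\m$ gives ordinary cohomology, so Lemma \ref{lattice} yields the criterion of existence. With $\theta=\theta_1\theta_2/(g_b,g_b)$ we also get
$$(\tilde u,\tilde u)=\theta\,\langle[R],[R]\rangle,\qquad (u_\nu,u_\nu)=\theta(0)\int_Rw\ .$$
By localization at $p$,
$$\langle[R],[R]\rangle=\frac{e(T_pA)}{e(T_pR)}=\frac{\prod_{J_A}(\xi_j-\xi_i)}{\prod_{J_R}(\xi_i-\xi_j)}\ .$$
Comparison with \eqref{generic} gives $\theta(0)=(-1)^{|J_A|}\nu!/\gamma^*$.

It remains to change the model. Components not meeting $R$ can be discarded. By resolution of singularities, any two models are then dominated by a third, through projective birational maps which are isomorphisms over a neighbourhood of $R$. Pull-back and push-forward along such a map send $[R]$ to $[R]$, preserve compact supports, and preserve $\int_R$. Finally, $\int_Rw$ does not depend on the choice of $w$, by symmetry of the intersection form.
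\end{proof}

\subsection{Lefschetz theorems}
The space $H^*(W)$ is the stalk of $\pi_*\C_W$ at $0$. Let $I\subset H^*(W)$ be the image of $H_c^*(W)$, and let $\eta$ be a relatively ample class. We use the decomposition, relative hard Lefschetz and Hodge--Riemann theorems \cite{BBD,Sa,CM} in the following form.
\begin{itemize}
\item[(c)] The complex $\pi_*\C_W$ is a sum of shifted simple perverse sheaves, and $I$ is the contribution of those supported at $0$.
\item[(d)] The map $\eta^k:I^{\dim W-k}\to I^{\dim W+k}$ is bijective. If $\dim W=2r$, then $(-1)^r$ times the intersection form is positive definite on the real classes of type $(r,r)$ in $I^{2r}$ which are killed by $\eta$.
\end{itemize}

\begin{lemma}\label{hodge}
If $[R]\in I$, then $d\ge0$. If moreover $d=0$, then $(-1)^r\int_Rw$ is a positive rational number.
\end{lemma}
\begin{proof}
The class $[R]$ is nonzero, rational and algebraic, and its degree is $\dim W+d$. Since $R$ is an affine space, $\eta[R]=0$. Both assertions follow from (d).
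\end{proof}

\begin{lemma}\label{lefschetz}
Let $R'\subset W^0$ be a germ of an $r$-dimensional complex submanifold meeting $A$ transversally at one point. Let $f$ be a holomorphic germ at $0\in Z$ which vanishes on $\pi(R')$. Suppose that, near $0$, the restrictions of $f$ to the strata other than $\{0\}$ have no critical points. Then $u_\nu$ exists.
\end{lemma}
\begin{proof}
Over a small ball around $0$, the submanifold $R'$ is closed. Its class restricts on $\pi^{-1}(0)$ to the point class of the connected open subset $A$, and so does $[R]$. Hence these two classes agree in the stalk. It follows that $[R]$ vanishes on the preimage of the Milnor fibre of $f$.

Let $\mathcal S$ be one of the simple perverse sheaves in (c), with support of positive dimension. Its stalk at $0$ lies in negative degrees. The shifted vanishing cycles $\phi_f\mathcal S[-1]$ are perverse and, near $0$, supported at $0$ \cite{KS}. So they lie in degree $0$. By the long exact sequence, the stalk of $\mathcal S$ injects into its cohomology on the Milnor fibre. Therefore $[R]$ has no component in any such $\mathcal S$, and $[R]\in I$.
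\end{proof}

\begin{corollary}\label{sufficient}
If $Q\ne\emptyset$, then $u_\nu$ exists.
\end{corollary}
\begin{proof}
Take $R'$ through a point $U'\in Q$. Then $\pi(R')$ is a smooth germ with tangent space $\N_{U'}\subset\ker X$. So some $f$ with $df(0)=X$ vanishes on it. A generic $X$ lies in the closure of no conormal bundle of a stratum other than $\{0\}$. Thus Lemma \ref{lefschetz} applies.
\end{proof}

\subsection{Linear models}\label{seclinear}
Call the pair $(\mu,\nu)$ \emph{linear} if there are no $(i,j)\in J_A$ and indices $k,l$ with
\begin{equation}\label{pattern}
\begin{aligned}
&k<i<l<j,\quad a_k>a_l>b_i&&\text{in the even case},\\
&i<k<l<j,\quad a_k>b_i>a_l&&\text{in the odd case}.
\end{aligned}
\end{equation}
The pair is linear if $\mu$ is non-singular, because $b_i\ge a_i$. It is linear if $\lambda$ is non-singular, because then $J_A=\emptyset$. It is also linear, for all $\nu$, in the even case when $a$ has no strictly decreasing subsequence of length three. The same holds in the odd case when $a$ has no subsequence $(c,c',c'',c)$ with $c'>c>c''$.

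We need coordinates on $W^0$ in the odd case. Give $E_{kl}$ the degree $a_k-a_l$, and write $y_+$ and $y_-$ for the strictly upper and strictly lower triangular parts of a matrix $y$. For $\phi U^b\in A$ and $\rho\in R$, the matrix $\hat\rho=\phi\rho\phi^{-1}$ has degree one and square zero. There is a unique factorization $1-z=(1-\hat\rho)(1+y)$ with $z\in Z$ and $y$ lower triangular of positive degree. It is given recursively by
\begin{equation}\label{factor}
y=(\hat\rho+\hat\rho y)_-\ ,\qquad z=(\hat\rho+\hat\rho y)_+\ .
\end{equation}
The matrix $\beta=(1+y)^{-1}\phi$ lies in $B$, and $U(z)=\beta\,U(\rho)$. Therefore $(z,\beta U^b)\in W^0$.

The map $A\times R\to W^0$ so obtained is injective. Indeed, $\phi U^b$ is the limit of $\beta U^b$ under the cocharacter defining the degree. Further, $\hat\rho_+$ is the degree one part of $z$, and it determines $\rho$ because conjugation by $\phi$ preserves the lower triangular matrices. An injective morphism of smooth complex varieties of equal dimension is an open embedding.

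\begin{lemma}\label{bundle}
Let $(\mu,\nu)$ be linear. There are a vector space $Z_1$ and a closed embedding $Z_1\to Z$, sending $0$ to $0$, with the following property. An open subset of $W^0$ is isomorphic over $Z$ to a vector subbundle of $A\times Z_1$, with zero section $A$ and with fibre $R$ over $p$.
\end{lemma}
\begin{proof}
In the even case take $Z_1=Z$. Write a point of $BU^b$ as $\phi U^b$, where $\phi$ is unipotent with entries $\phi_{ji}$ for $j>i$ and $b_j>b_i$. The equations of $W^0$ are
$$\phi_{li}=\sum_jz_{lj}\phi_{ji}\qquad\text{whenever } a_l>b_i\ .$$
Those with $l>i$ express, recursively, the coordinates $\phi_{li}$ outside $J_A$. Such a coordinate is identically zero unless $(i,j)\in J_A$ for some $j>l$. By \eqref{pattern} it cannot contribute to the remaining equations, which become
$$z_{ki}+\sum_{j:\ (i,j)\in J_A}z_{kj}\phi_{ji}=0\qquad(k<i,\ a_k>b_i).$$
These are linear in $z$ and unitriangular in the $z_{ki}$, as required.

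In the odd case use the open subset $A\times R$. Let $k<l$ and $a_k-a_l\ge2$, and choose $c$ with $a_l<c<a_k$. Suppose that $z_{kl}$ is not identically zero. By \eqref{factor}, $\hat\rho$ has a nonzero column $q>l$ with $a_q=c$. So there is $j>l$ with $a_j=c$ and $\nu_j=1$.

Write $(1-z)^{-1}=1+z'=(1+y')(1+\hat\rho)$. Then $y'=-(\hat\rho+y'\hat\rho)_-$ and $z'=(\hat\rho+y'\hat\rho)_+$. If $z'_{kl}$ is not identically zero, then $\hat\rho$ has a nonzero row $q<k$ with $a_q=c$. So there is $i<k$ with $a_i=c$ and $\nu_i=0$.

By \eqref{pattern}, at least one of $z_{kl}$, $z'_{kl}$ therefore vanishes on $A\times R$. Each of them equals $z_{kl}$ plus a polynomial in entries of smaller degree. Choosing one such equation for each $(k,l)$ defines a graph $Z_1$ over the degree one part of $Z$. The degree one part of $z$ is $\hat\rho_+$, which is linear and injective in $\rho$.
\end{proof}

\begin{proposition}\label{linear}
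Let $(\mu,\nu)$ be linear. Then $u_\nu$ exists if and only if $Q\ne\emptyset$. If it exists and $d=0$, then $(-1)^r\int_Rw=1/|Q|$.
\end{proposition}
\begin{proof}
The bundle of Lemma \ref{bundle} is $\N$. Choose a smooth projective compactification $\hat A$ of $A$ on which it extends to a subbundle $\hat\N\subset\hat A\times Z_1$. The total space of $\hat\N$ is a model.

By the Thom isomorphism, the map $H_c^*\to H^*$ of this model is multiplication by the Euler class $e(\hat\N)$ on $H^*(\hat A)$. The class $[R]$ is the class of a point of $\hat A$. By Poincar\'e duality it lies in the image if and only if $e(\hat\N)\ne0$.

The dual bundle is generated by the sections $X$. The zero scheme of a generic section is reduced, has codimension $r$, and has no component in $\hat A\setminus A$. So $(-1)^re(\hat\N)$ is the class of the closure of $Q$. On a projective variety this class is nonzero if and only if $Q\neq\emptyset$. For $d=0$ we can take $w=(-1)^r[\hat A]/|Q|$.
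\end{proof}

\section{Specializations}
\subsection{Specialization to arbitrary weights}
The next statement collects Proposition \ref{compare}, Lemma \ref{hodge}, Corollary \ref{sufficient} and Proposition \ref{linear}. For $d>0$ the integral in \eqref{norm} vanishes for reasons of degree.

\begin{theorem}\label{main}
Let $V$ be a symmetric or exterior power of $\C^n$, let $\nu$ be a weight of $V$, and let $\mu\in\C^n$ be arbitrary.

(i) The module $L_\mu\otimes V$ contains a nonzero singular vector of weight $\lambda=\mu+\nu$ if and only if $[R]$ comes from a class $w$ with compact support, in one and hence in every model. This holds whenever the variety $Q$ of \eqref{Q} is non-empty.

(ii) If $u_\nu$ exists, then $d\ge0$. For $d>0$ it is isotropic. For $d=0$,
$$(u_\nu,u_\nu)=\frac{\nu!}{\kappa\,\gamma^*}\ ,\qquad\text{where}\quad\frac1\kappa=(-1)^r\int_Rw\ \in\mathbb Q_{>0}\ .$$

(iii) Suppose that $(\mu,\nu)$ is linear, for instance that at least one of $\mu,\lambda$ is non-singular. Then $u_\nu$ exists if and only if $Q\ne\emptyset$, and for $d=0$ we have $\kappa=|Q|$.
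\end{theorem}

When $u_\nu$ exists and $d=0$, the vector $\kappa\gamma^*u_\nu$ has the same image in the coinvariants as $1_\mu\otimes v_\nu$. It takes the place of $\P(1_\mu\otimes v_\nu)$, and its squared norm is $\kappa\,\nu!\,\gamma^*$.

For non-singular $\lambda$ the space $A$ is a point. Then $Q\ne\emptyset$ means $J_R=\emptyset$, that is, $\gamma_\nu(\mu)\neq0$, and we recover \cite[Section 4.2]{KO}. Proposition \ref{counter} below shows that the hypothesis of (iii) cannot be dropped.

\subsection{Pieri rule}
From now on $\mu$ is non-singular and $\lambda$ is arbitrary. The $h$-th \emph{layer} of a block consists of the indices $j$ at which the value $a_j$ occurs for the $h$-th time, counting from the left. The sequence $a$ decreases strictly along each layer. Let $j^-$ denote the index preceding $j$ in its layer, if there is one.

\begin{proposition}\label{pieri}
The module $L_\mu\otimes S^m\C^n$ has a nonzero singular vector of weight $\mu+\nu$ if and only if $b_j<a_{j^-}$ for every $j$ which has a predecessor. In that case $(u_\nu,u_\nu)$ equals $\nu!/\gamma^*$ if $d=0$, and equals $0$ otherwise.
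\end{proposition}
\begin{proof}
Here $B$ fixes $U^a$, so $A=BU^b$, and $X$ is generic subject to $XU^a_{c+1}\subset U^a_c$. Let $n_c$ be the multiplicity of $c$ in $a$. The space $XU^a_{c+1}$ is obtained from $XU^a_c$ by adding $n_{c+1}$ generic vectors of $U^a_c$.

Call an index a pivot of a subspace if it is the position of the first nonzero coordinate of one of its vectors. Each added vector creates the smallest unused pivot among the indices with $a_j\le c$, as long as one remains. By induction on $c$, the unused indices before this step are the first indices with $a_j\le c$ of the various layers. They increase with the number of the layer. So the step uses those of the layers $1,\dots,n_{c+1}$, which are exactly the $j$ with $a_{j^-}=c+1$.

Hence there is $\beta\in B$ such that $XU^a_{c+1}=\beta\langle e_j:\ a_{j^-}\le c+1\rangle$ for all $c$. The set $\beta^{-1}Q$ is closed and $T$-stable in the cell $BU^b$, and this cell contracts to $U^b$. So $\beta^{-1}Q$ is either empty, or connected and containing $U^b$. It contains $U^b$ exactly when all $b_j<a_{j^-}$. If it is finite and non-empty, it is a single point. Now apply Theorem \ref{main}.
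\end{proof}

For dominant integral $\mu$ there is one layer, and the condition reads $\lambda_{j+1}\le\mu_j$. In general the classical rule has to hold in each layer separately.

\subsection{Dual Pieri rule}
Let $p_c$ be the number of indices $i$ with $a_i=c$ and $\nu_i=0$. For each such $i$, count the indices $j<i$ with $a_j=c$ and $\nu_j=1$. These numbers form a partition $\alpha^c$. Let $\sigma_{\alpha^c}$ be the corresponding Schubert class of $\operatorname{Gr}(p_c,n_c)$, and let $\mathcal P_c$ and $\mathcal Q_c$ be the tautological subbundle and quotient bundle. Put
$$\Sigma=\prod_c\sigma_{\alpha^c}\cdot\prod_c c_{\rm top}(\mathcal P_{c+1}^*\otimes\mathcal Q_c)\ \in\ H^*\Bigl(\prod_c\operatorname{Gr}(p_c,n_c)\Bigr).$$

\begin{proposition}\label{dualpieri}
The module $L_\mu\otimes\Lambda^m\C^n$ has a nonzero singular vector of weight $\mu+\nu$ if and only if $\Sigma\ne0$. In that case $(u_\nu,u_\nu)$ equals $\bigl(\gamma^*\int\Sigma\bigr)^{-1}$ if $d=0$, and equals $0$ otherwise.
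\end{proposition}
\begin{proof}
A point of $A$ is a collection of subspaces $P_c=U'_c/U^a_{c-1}$ of $U^a_c/U^a_{c-1}$, lying in the Schubert cells $\alpha^c$. Since $\mu$ is non-singular, $X$ induces generic maps $X_c$ between the consecutive quotients of $U^a$. The variety $Q$ is given by $X_cP_{c+1}\subset P_c$.

The maps $X_c$ generate the bundle $\bigoplus\mathcal P_{c+1}^*\otimes\mathcal Q_c$. By Bertini's theorem, $\Sigma$ is therefore the class of the closure of $Q$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{LR}
Let $\alpha^0,\alpha^1,\alpha^2$ be partitions in a $p\times q$ rectangle. Let $n=3(p+q)$, and let $a$ consist of $2$, $1$, $0$, in this order, each repeated $p+q$ times. Let $\nu$ be the weight of $\Lambda^{3q}\C^n$ with these three partitions. Then $u_\nu$ exists if and only if $\sigma_{\alpha^0}\sigma_{\alpha^1}\sigma_{\alpha^2}\ne0$ in $H^*(\operatorname{Gr}(p,p+q))$. If it exists and $\sum|\alpha^c|=pq$, then
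$$(u_\nu,u_\nu)=\frac{2^{pq}}{\int\sigma_{\alpha^0}\sigma_{\alpha^1}\sigma_{\alpha^2}}\ .$$
\end{corollary}
\begin{proof}
The two Chern classes in $\Sigma$ are classes of diagonals, and $d=pq-\sum|\alpha^c|$. In $\gamma^*$, each pair of $J_A$ contributes $-1$, and there are $2pq$ such pairs when $d=0$. Each of the $pq$ pairs with $a_i-a_j=2$, $\nu_i=0$, $\nu_j=1$ contributes $1/2$. All other pairs contribute $1$.
\end{proof}

Thus Horn's problem is a special case of the dual Pieri rule for non-singular $\mu$, and every positive Littlewood--Richardson coefficient appears in a norm.

\appendix
\section{A singular vector for $\gl_{16}$}
Consider the odd case with $n=16$, $m=8$ and
$$\begin{array}{c|rrrrrrrrrrrrrrrr}
i&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
a_i&0&2&2&1&1&1&1&0&0&-1&-1&-1&-1&-2&-2&0\\
\nu_i&0&0&1&0&1&0&1&0&1&0&1&0&1&0&1&1
\end{array}$$

\begin{proposition}\label{counter}
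For these weights $Q$ is empty, but $u_\nu$ exists and has nonzero norm.
\end{proposition}
\begin{proof}
The set $J_R$ consists of the twelve pairs in
$$\{2\}\times\{5,7\},\quad\{4,6\}\times\{9,16\},\quad\{1,8\}\times\{11,13\},\quad\{10,12\}\times\{15\}.$$
The set $J_A$ consists of $(1,16)$ and the eleven pairs in the table below. So $d=0$, and $Q$ is finite by Lemma \ref{zero}. The group $1+\C E_{16,1}$ commutes with every $X\in Z^*$ and acts freely on $A$. It preserves $Q$, so $Q=\emptyset$.

To prove existence, take the special covector $X=X_1+E_{13,4}$, where $X_1$ acts by
\begin{gather*}
e_1\mapsto e_{12},\quad e_2\mapsto e_4,\quad e_3\mapsto e_5-e_7,\quad e_4\mapsto e_8,\quad e_5\mapsto e_{16},\quad e_6\mapsto e_8,\\
e_7\mapsto e_9,\quad e_8\mapsto e_{10},\quad e_9\mapsto e_{11}+e_{13},\quad e_{10}\mapsto e_{14},\quad e_{12}\mapsto-e_{14},\quad e_{13}\mapsto e_{15}
\end{gather*}
and kills the other basis vectors. This covector vanishes on $R$.

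Fix $\rho\in R$. As $\phi$ varies, the point $z$ of \eqref{factor} stays in the stratum of $\rho$. Differentiate at $\phi=1$ in the direction $E_{ji}$, where $(i,j)\in J_A$, and put $x=[E_{ji},\rho]$. The resulting tangent vector has components $x_+$ in degree one and $(\rho x_-)_+$ in degree two. The value of $X$ on it is
$$f_{ij}(\rho)=[\rho,X_1]_{ij}+(\rho x_-)_{4,13}\ .$$
For $(i,j)=(1,16)$ the matrix $x$ is lower triangular, and $f_{1,16}=\rho_{4,16}\,\rho_{1,13}$. The linear parts of the other $f_{ij}$ are
$$\begin{array}{ll@{\qquad}ll}
(2,3):&\rho_{2,5}-\rho_{2,7}&(1,9):&\rho_{1,11}+\rho_{1,13}\\
(4,5):&\rho_{4,16}-\rho_{2,5}&(10,11):&-\rho_{8,11}\\
(4,7):&\rho_{4,9}-\rho_{2,7}&(10,13):&\rho_{10,15}-\rho_{8,13}\\
(6,7):&\rho_{6,9}&(12,13):&\rho_{12,15}-\rho_{1,13}\\
(8,16):&-\rho_{4,16}-\rho_{6,16}&(14,15):&\rho_{12,15}-\rho_{10,15}\\
(8,9):&\rho_{8,11}+\rho_{8,13}-\rho_{4,9}-\rho_{6,9}
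\end{array}$$
These eleven forms are independent. Their common kernel is a line on which $\rho_{4,16}=\rho_{1,13}$ is a coordinate. So the corresponding eleven equations $f_{ij}=0$ define a smooth curve at $0$, and on this curve $f_{1,16}$ has a zero of order exactly two. Hence $0$ is an isolated common zero of all the $f_{ij}$. It follows that, at every point of $R\setminus\{0\}$ near $0$, the covector $X$ is nonzero on the tangent space of the stratum.

Let $f(z)=\tr(Xz)+q(z)$, where $q$ is a generic quadratic form in the linear equations of $R$. Then $f|_R=0$, and $df=X$ along $R$. By Sard's theorem, $0$ is a regular value of $f$ on the complement of $R$ in each stratum. A polynomial has finitely many critical values on each stratum, so near $0$ all critical points lie on $f=0$. Thus there are none near $0$ on the strata other than $\{0\}$.

Lemma \ref{lefschetz} with $R'=R$ shows that $u_\nu$ exists. Its norm is nonzero by Theorem \ref{main}(ii).
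\end{proof}

\end{document}
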